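\documentclass[a4paper,UKenglish,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{amsmath,amssymb,stmaryrd,cmll,xspace}

\newcommand{\MELL}{\textsf{\textup{MELL}}\xspace}
\newcommand{\Calc}{\ensuremath{\lambda_{\mathsf{MELL}}}\xspace}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ca}{\mathbin{\blacktriangledown}}          % contra-application
\newcommand{\cut}{\mathbin{\lightning}}                 % contradiction
\newcommand{\ew}[1]{\mathbin{\blacktriangleright^{#1}}} % why-not elimination
\newcommand{\sub}[2]{\{#1:=#2\}}                        % substitution
\newcommand{\cosub}[2]{\{#1\backslash\!\backslash #2\}} % contra-substitution
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\Lc}{\mathsf{L}}
\newcommand{\Kc}{\mathsf{K}}
\newcommand{\Ec}{\mathsf{E}}
\newcommand{\D}[1]{\mathcal{D}_{#1}}
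\newcommand{\pr}[2]{(#1\mid #2)}                        % pairing
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\proofnote}[1]{\textup{\textsc{\small[Proof in App.~\ref{#1}]}}}

\title{A Decreasing Measure for a Classical Linear $\lambda$-Calculus
       based on Transposition}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Decreasing Measure based on Transposition}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Linear logic}
\keywords{linear logic, contra-substitution, strong normalization, Chu spaces}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of strong normalization for the \Calc-calculus of
Barenbaum, Bonelli and Lerena, a term assignment for classical Multiplicative
Exponential Linear Logic (\MELL). A type and its negation are interpreted as two
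sets with a pairing into the natural numbers. Under this interpretation
contra-substitution, the operation that turns a term inside out, is
transposition. Each typed term thereby receives a natural number that structural
equivalence preserves and every reduction step lowers. This proves termination
directly modulo equivalence, bounds the length of all reduction sequences, and
gives the adequacy theorem of the original paper as a corollary. The proof uses
neither reducibility candidates nor the strong bisimulation theorem.
\end{abstract}

\section{Introduction}

In classical Linear Logic~\cite{Girard} negation is an involution, so a proof of
$B$ from $A$ can also be read as a proof of $A^\perp$ from $B^\perp$. The
\Calc-calculus of Barenbaum, Bonelli and Lerena~\cite{BBL} makes this change of
reading an operation on terms. Given $t:B$ with a free linear variable $a:A$, and
given $k:B^\perp$, the \emph{contra-substitution} $t\cosub{a}{k}:A^\perp$ rebuilds
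$t$ along the path from its root to $a$. Reduction uses this operation and is
taken modulo a \emph{structural equivalence} $\equiv$. Our subject is the
normalization theorem of~\cite{BBL}: typed terms have no infinite reduction
sequences.

\subparagraph*{Reducibility and Structural Equivalence.}
The original proof establishes an adequacy theorem for reducibility candidates
defined by orthogonality. It treats eliminations by rewriting terms along
$\equiv$, so it needs $\equiv$ to preserve strong normalization. This is supplied
by a second theorem, that $\equiv$ is a strong bisimulation. The proof of that
theorem replaces the four axioms of $\equiv$ by ten others, shows the two systems
equivalent by means of dual contexts, and then compares each of the ten axioms
with each possible redex. Much of the work thus goes into following redexes
through rearrangements of a term.

\subparagraph*{Towards a Decreasing Measure.}
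None of this is needed if one has a number that rearrangement leaves unchanged
and reduction lowers. For the simply typed $\lambda$-calculus, Gandy~\cite{Gandy}
and de Vrijer~\cite{deVrijer} obtain decreasing measures from monotone functionals
over $\Nat$. Ordinary function spaces do not provide an involutive negation,
however. We therefore carry out their method in the setting of the Chu
construction~\cite{Barr,LS}: dual types $A$ and $A^\perp$ denote two sets with a
pairing $\pr{x}{y}\in\Nat$, which we read as a budget for the interaction of $x$
with $y$.

\subparagraph*{The Transposition Principle.}
Fix the other free variables of $t$, and write $t(x)$ for its value when $a$ has
value $x$. Confusing terms with their values, the central identity is
\[
  \pr{t\cosub{a}{k}}{x} \;=\; \pr{t(x)}{k}.
\]
In other words, contra-substitution computes the transpose of $t$. This identity
removes contra-substitution from every rule of the calculus. We then charge one
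unit for each tensor, and charge for each of-course introduction one unit plus
the cost of a copy of its contents. Each axiom is checked by a calculation of one
or two lines.

\subparagraph*{Summary of contributions.}
We define a weight $\wt(t)\in\Nat$ that is invariant under $\equiv$ and strictly
decreases under reduction (Thm.~\ref{thm:sn}). This covers the whole of \Calc,
including units, open terms, reduction at a distance and reduction under every
constructor. The adequacy theorem of~\cite{BBL} follows
(Cor.~\ref{cor:adequacy}). We take only definitions from~\cite{BBL}, and appeal to
no other normalization result. Strong bisimulation and confluence are neither
used nor reproved. Complete proofs are in the appendix.

\section{Preliminaries}

This section recalls \Calc from~\cite{BBL}, with an abbreviation that lets us
treat its three positive eliminators together.

\subparagraph*{Types and terms.}
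The \textbf{positive} types are $\alpha$, $\one$, $A\otimes B$ and ${!}A$, where
$A,B$ are arbitrary types. Their respective negations are the \textbf{negative}
types $\overline{\alpha}$, $\bot$, $A^\perp\parr B^\perp$ and ${?}A^\perp$, and
$A^{\perp\perp}=A$. Variables are \emph{linear} ($a,b$) or \emph{unrestricted}
($u$); the letter $v$ stands for either kind. Every variable is annotated with a
type. A \textbf{pattern} $p$ is one of
\[
  \pair{a}{b}:A\otimes B \quad(a:A,\ b:B),
  \qquad\quad {!}u:{!}A \quad(u:A),
  \qquad\quad \star:\one.
\]
In these three cases $\lambda p.t$ abbreviates, respectively, the par introduction
${\parr}(a,b).t$, the why-not introduction ${?}u.t$, and $t$ itself.
\textbf{Terms} are built from variables and $\star:\one$ by the rules
\begin{gather*}
  \frac{t:A\quad s:B}{\pair{t}{s}:A\otimes B}\qquad
  \frac{t:A\parr B\quad s:A^\perp}{t\bullet s:B}\qquad
  \frac{t:A\parr B\quad s:B^\perp}{t\ca s:A}\qquad
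  \frac{t:A\quad s:A^\perp}{t\cut s:\bot}
  \\[1ex]
  \frac{p:P\quad t:\bot}{\lambda p.t:P^\perp}\,(p\neq\star)\quad\
  \frac{t:A\quad p:P\quad s:P}{t[p:=s]:A}\quad\
  \frac{a:A\quad t:\bot}{{!}a.t:{!}A^\perp}\quad\
  \frac{a:A\quad t:\bot\quad s:{?}A}{t\ew{a}s:\bot}
\end{gather*}
In the second line, the variables of $p$, or the variable $a$, are bound in $t$.
Each linear variable, free or bound, must be used exactly once. In ${!}a.t$ and
$t\ew{a}s$, the only free linear variable of $t$ must be $a$. We work up to
renaming, and keep bound variables distinct from each other and from free ones.

Terms in~\cite{BBL} carry no annotations. A derivation of
$\Delta;\Gamma\vdash t:A$ there amounts to an annotation of $t$ as above, in which
$\Gamma$ lists the free linear variables and $\Delta$ includes the free
unrestricted ones. We work with annotated terms, and transfer the results to
unannotated ones at the end of Sec.~\ref{sec:sn}.

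\subparagraph*{Substitution and contra-substitution.}
Capture-avoiding substitution is written $t\sub{v}{s}$. The \textbf{surface
contexts} $\Sc$ are those in the first column of Fig.~\ref{fig:table}. They are
all the contexts with a single constructor above the hole, except for
${!}a.\Box$ and $\Box\ew{a}s$. Hence a term with a free linear variable $a$ is
either $a$ or has a unique form $\Sc\langle r\rangle$ with $a\in\fv(r)$, and then
$a\notin\fv(\Sc)$.

\begin{definition}[Contra-substitution]
With the term $k'$ and the optional eliminator $\Ec$ read from
Fig.~\ref{fig:table},
\[
  a\cosub{a}{k}:=k,
  \qquad\qquad
  \Sc\langle r\rangle\cosub{a}{k}:=r\cosub{a}{k'}\,\Ec
  \quad(a\in\fv(r)).
\]
\end{definition}

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{rl|ll|ll}
   & \Sc & k' & \Ec & z' & [n,\theta] \\ \hline
 1 & \pair{\Box}{s} & k\ca s      & - & z\ca y      & - \\
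 2 & \pair{s}{\Box} & k\bullet s  & - & z\bullet y  & - \\
 3 & \Box\bullet s  & \pair{s}{k} & - & y\otimes z  & - \\
 4 & s\bullet\Box   & s\ca k      & - & y\ca z      & - \\
 5 & \Box\ca s      & \pair{k}{s} & - & z\otimes y  & - \\
 6 & s\ca\Box       & s\bullet k  & - & y\bullet z  & - \\
 7 & s[p:=\Box]     & \lambda p.(s\cut k) & -
                    & \eta\mapsto\pr{\sem{s}_{\rho,\eta}}{z} & - \\
 8 & \Box[p:=s]     & k           & [p:=s] & z & y \\
 9 & \lambda p.\Box\quad(p\neq\star) & \star & [p:=k] & 0 & z \\
10 & \Box\cut s,\quad s\cut\Box & s & [\star:=k] & y & z \\
11 & s\ew{b}\Box    & {!}b.s      & [\star:=k] & \sem{{!}b.s}_\rho & z
\end{array}
\]
\caption{Passing through a surface context. The middle columns define
contra-substitution. The right columns are their semantic counterparts, used in
Lem.~\ref{lem:interp}, with $y=\sem{s}_\rho$. A dash means that $\Ec$ is absent,
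or that $n=0$ and $\theta$ is empty.}
\label{fig:table}
\end{figure}

\subparagraph*{Reduction semantics.}
Let $\Lc,\Kc$ range over possibly empty lists of eliminators $[p:=s]$.

\begin{definition}[Pre-reduction, structural equivalence and reduction]
\emph{Pre-reduction} $\to^-$ is the closure under all well-typed contexts of the
nine axioms
\[
\begin{array}{lrcl}
 \textup{(R1)} & ({\parr}(a,b).t)\Lc\bullet r
      & \mapsto & t\sub{a}{r}\cosub{b}{\star}\Lc \\
 \textup{(R2)} & ({\parr}(a,b).t)\Lc\ca r
      & \mapsto & t\sub{b}{r}\cosub{a}{\star}\Lc \\
 \textup{(R3)} & t[\pair{a}{b}:=\pair{s}{r}\Lc]
      & \mapsto & t\sub{a}{s}\sub{b}{r}\Lc \\
 \textup{(R4)} & ({\parr}(a,b).t)\Lc\cut\pair{s}{r}\Kc
      & \mapsto & t\sub{a}{s}\sub{b}{r}\Lc\Kc \\
 \textup{(R5)} & \pair{s}{r}\Lc\cut({\parr}(a,b).t)\Kc
      & \mapsto & t\sub{a}{s}\sub{b}{r}\Lc\Kc \\
 \textup{(R6)} & t[{!}u:=({!}a.s)\Lc]
      & \mapsto & t\sub{u}{s\cosub{a}{\star}}\Lc \\
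 \textup{(R7)} & s\ew{a}({?}u.t)\Lc
      & \mapsto & t\sub{u}{s\cosub{a}{\star}}\Lc \\
 \textup{(R8)} & ({!}a.s)\Lc\cut({?}u.t)\Kc
      & \mapsto & t\sub{u}{s\cosub{a}{\star}}\Lc\Kc \\
 \textup{(R9)} & ({?}u.t)\Lc\cut({!}a.s)\Kc
      & \mapsto & t\sub{u}{s\cosub{a}{\star}}\Lc\Kc
\end{array}
\]
\emph{Structural equivalence} $\equiv$ is the congruence on typed terms generated
by
\[
\begin{array}{lrcll}
 \textup{(E1)} & \Sc\langle t\rangle[p:=r] & \equiv
      & \Sc\langle t[p:=r]\rangle \\
 \textup{(E2)} & t[\star:=\star] & \equiv & t \\
 \textup{(E3)} & t[\star:=s] & \equiv & s[\star:=t] & (t,s:\one) \\
 \textup{(E4)} & t\cosub{a}{\star}\cut r & \equiv & t\sub{a}{r} & (t:\bot)
\end{array}
\]
where, in \textup{(E1)}, no variable of $p$ is free in $\Sc$ and $\Sc$ binds no
free variable of $r$. \emph{Reduction} $t\to s$ means that
$t\equiv t'\to^- s'\equiv s$ for some $t',s'$.
\end{definition}

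\section{A Transposition-Based Model for \Calc}
\label{sec:model}

This section interprets types and terms, and identifies the meaning of
contra-substitution.

\subparagraph*{Spaces.}
Each type $A$ will have a set $\D{A}$ of \emph{points}, with a pairing
$\pr{x}{z}=\pr{z}{x}\in\Nat$ between $x\in\D{A}$ and $z\in\D{A^\perp}$. Once these
are given, we use the following notions.
\begin{itemize}
\item We write $x\le x'$ if $\pr{x}{z}\le\pr{x'}{z}$ for all $z$.
\item A point $y\in\D{A^\perp}$ \textbf{represents} the function
  $x\mapsto\pr{x}{y}$ from $\D{A}$ to $\Nat$.
\item A \textbf{valuation} of a finite set of variables gives each of them a point
  of its type.
\item An $\Nat$-valued function on these valuations is \textbf{regular} if it is
  representable in each linear variable and monotone in each unrestricted
  variable, whenever the values of the other variables are fixed.
\end{itemize}

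\begin{definition}[Spaces]
We proceed by induction on the size of types. Let $P$ be positive and let $p$ be a
pattern of type $P$; for $P=\alpha$ use $p=\star$. Let $\theta$ range over the
valuations of the variables of $p$, regarded as tuples. Then:
\begin{itemize}
\item $\D{P^\perp}$ is the set of regular functions $f$ of $\theta$;
\item $\D{P}$ is the set of functions on $\D{P^\perp}$ of the form
  $[n,\theta]:f\mapsto n+f(\theta)$, with $n\in\Nat$;
\item the pairing is evaluation: $\pr{[n,\theta]}{f}:=n+f(\theta)$.
\end{itemize}
\end{definition}

A positive point thus consists of a cost and some data. For atoms and units
$\theta$ is empty, so we identify both spaces with $\Nat$, and the pairing is
addition. A point of ${?}A$ is a monotone function $\D{A^\perp}\to\Nat$. A point of
$A\parr B$ is a function $\D{A^\perp}\times\D{B^\perp}\to\Nat$ that is
representable in each argument separately. On negative types, $\le$ is the
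pointwise order.

\begin{restatable}[Basic properties]{lemma}{BasicProperties}
\label{lem:basic}\proofnote{app:model}
\begin{enumerate}
\item \textbf{\textup{Separation.}} A point $x$ is determined by the function
  $z\mapsto\pr{x}{z}$.
\item \textbf{\textup{Shift.}} For $n\in\Nat$ and $x\in\D{A}$ there is a point
  $n+x\in\D{A}$ with $\pr{n+x}{z}=n+\pr{x}{z}$ for all $z$.
\item \textbf{\textup{Origin.}} Each $\D{A}$ has a distinguished point $0$, and
  $\pr{0}{0}=0$.
\end{enumerate}
\end{restatable}

\subparagraph*{Operations on points.}
All costs originate in the two definitions
\[
  x\otimes y:=[\,1,\ (x,y)\,],
  \qquad\qquad
  {!}x:=[\,1+\pr{x}{0},\ x\,].
\]
Let $h\in\D{A\parr B}$. Since $h$ is representable in each argument, shift and
separation give unique points $h\bullet x\in\D{B}$ and $h\ca y\in\D{A}$ such that,
for all $x\in\D{A^\perp}$ and $y\in\D{B^\perp}$,
\begin{equation}\label{eq:adj}
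  \pr{h\bullet x}{y}=\pr{h\ca y}{x}=\pr{h}{x\otimes y}=1+h(x,y).
\end{equation}
Each of $y$, $x$ and $h$ stands alone on one side of a pairing in~\eqref{eq:adj}.
Hence $\otimes$, $\bullet$ and $\ca$ are monotone in both arguments. Also
$\pr{{!}x}{f}=1+\pr{x}{0}+f(x)$ with $f$ monotone, so for every $d\in\Nat$,
\begin{equation}\label{eq:box}
  d+x\le x' \quad\text{implies}\quad d+{!}x\le{!}x'.
\end{equation}

\begin{definition}[Interpretation]
Let $\rho$ be a valuation defined on the free variables of the term; its other
values are ignored. We write $\rho,\theta$ for its extension by $\theta$, and put
\[
\begin{array}{rcl@{\qquad\qquad}rcl}
  \sem{v}_\rho &:=& \rho(v) &
  \sem{\star}_\rho &:=& 0 \\
  \sem{\pair{t}{s}}_\rho &:=& \sem{t}_\rho\otimes\sem{s}_\rho &
  \sem{t\cut s}_\rho &:=& \pr{\sem{t}_\rho}{\sem{s}_\rho} \\
  \sem{t\bullet s}_\rho &:=& \sem{t}_\rho\bullet\sem{s}_\rho &
  \sem{t\ca s}_\rho &:=& \sem{t}_\rho\ca\sem{s}_\rho \\
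  \sem{\lambda p.t}_\rho &:=& (\theta\mapsto\sem{t}_{\rho,\theta}) &
  \sem{t\ew{a}s}_\rho &:=& \pr{\sem{{!}a.t}_\rho}{\sem{s}_\rho} \\[1ex]
  \sem{t[p:=s]}_\rho &:=& \multicolumn{4}{l}{n+\sem{t}_{\rho,\theta},
     \quad\text{where }\sem{s}_\rho=[n,\theta],} \\
  \sem{{!}a.t}_\rho &:=& \multicolumn{4}{l}{{!}y,
     \quad\text{where $y$ represents }x\mapsto\sem{t}_{\rho,a\mapsto x}.}
\end{array}
\]
\end{definition}

The next lemma justifies this definition. Its second item is the only fact about
surface contexts that we shall need.

\begin{restatable}[Interpretation]{lemma}{Interpretation}
\label{lem:interp}\proofnote{app:model}
Let $t:A$ and $z\in\D{A^\perp}$.
\begin{enumerate}
\item $\sem{t}_\rho$ is a well-defined point of $\D{A}$.
\item If $t=\Sc\langle r\rangle$, then, with $n$, $\theta$ and $z'$ read from
  Fig.~\ref{fig:table},
  \[
    \pr{\sem{\Sc\langle r\rangle}_\rho}{z}=n+\pr{\sem{r}_{\rho,\theta}}{z'}.
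  \]
  These data depend only on $\Sc$, on $z$ and on the values of $\rho$ on
  $\fv(\Sc)$.
\item The function $\rho\mapsto\pr{\sem{t}_\rho}{z}$ on valuations of $\fv(t)$ is
  regular.
\end{enumerate}
\end{restatable}

\subparagraph*{Substitution and contra-substitution.}
When $z$ is the value of $k$, the right columns of Fig.~\ref{fig:table} are the
values of the middle ones. The transposition principle follows by iterating this
observation. Below, $t$ is assumed to share no free linear variable with $s$ or
$k$.

\begin{restatable}[Substitution and transposition]{lemma}{Transposition}
\label{lem:transp}\proofnote{app:model}
Let $t:B$.
\begin{enumerate}
\item Let $v:A$ and $s:A$, where either $v$ is a free linear variable of $t$, or
  $v$ is unrestricted and $s$ has no free linear variables. Then $t\sub{v}{s}:B$
  and $\sem{t\sub{v}{s}}_\rho=\sem{t}_{\rho,v\mapsto\sem{s}_\rho}$.
\item Let $a:A$ be free in $t$ and let $k:B^\perp$. Then $t\cosub{a}{k}$ is a term
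  of type $A^\perp$ with free variables $(\fv(t)\setminus\{a\})\cup\fv(k)$, and
  for all $x\in\D{A}$,
  \[
    \pr{\sem{t\cosub{a}{k}}_\rho}{x}
      =\pr{\sem{t}_{\rho,a\mapsto x}}{\sem{k}_\rho}.
  \]
  In particular, if $t:\bot$ then $\sem{t\cosub{a}{\star}}_\rho$ represents
  $x\mapsto\sem{t}_{\rho,a\mapsto x}$.
\end{enumerate}
\end{restatable}

\subparagraph*{Discussion.}
The two halves of regularity have different purposes. Representability makes
transposes exist, and it is required only of linear variables, the only ones that
can be contra-substituted. Monotonicity ensures that reducing a term that will
later be copied cannot raise the cost. It need not lower the cost, since the term
may be erased. The summand $\pr{x}{0}$ in ${!}x$ repairs this by paying for one
copy in advance, which is the case $d=1$ of~\eqref{eq:box}. Charging for an
argument whether or not it is used is a device of Gandy and de
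Vrijer~\cite{Gandy,deVrijer}.

\section{A Decreasing Measure for \Calc}
\label{sec:sn}

This section checks the axioms of the calculus in the model and extracts the
measure.

\subsection{Structural equivalence}

Axioms (E1)--(E3) come down to the laws of addition on $\Nat$, and (E4) is an
instance of transposition.

\begin{restatable}[Invariance]{proposition}{Invariance}
\label{prop:inv}\proofnote{app:sn}
If $t\equiv s$, then $\sem{t}_\rho=\sem{s}_\rho$ for all $\rho$.
\end{restatable}

\subsection{Strong Normalization and Adequacy}

Each of (R1)--(R5) consumes the charge of one $\otimes$, and each of (R6)--(R9)
consumes the charge of one ${!}$.

\begin{restatable}[Decrease]{proposition}{Decrease}
\label{prop:dec}\proofnote{app:sn}
If $t\to^- s$, then $1+\sem{s}_\rho\le\sem{t}_\rho$ for all $\rho$.
\end{restatable}

The \textbf{weight} of a term is the natural number
$\wt(t):=\pr{\sem{t}_{\rho_0}}{0}$, where $\rho_0$ sends every variable to the
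origin of its space.

\begin{restatable}[Strong normalization]{theorem}{StrongNormalization}
\label{thm:sn}\proofnote{app:sn}
If $t\equiv s$ then $\wt(t)=\wt(s)$, and if $t\to s$ then $\wt(t)>\wt(s)$. Hence
every sequence of reduction or pre-reduction steps from $t$ has length at most
$\wt(t)$.
\end{restatable}

For example, let $r:\one$ be a closed term of weight $m$. Then ${!}a.(r\cut a)$
denotes $[1+m,m]$. The duplicating step
\[
  \pair{u}{u}[{!}u:={!}a.(r\cut a)]
  \;\to^-\;\pair{r[\star:=\star]}{r[\star:=\star]}
\]
takes the weight from $3m+2$ to $2m+1$. The erasing step
$\star[{!}u:={!}a.(r\cut a)]\to^-\star$ takes it from $m+1$ to $0$.

\subparagraph*{Reducibility candidates.}
We now recover the theorem in the form stated in~\cite{BBL}. Let $\mathcal{T}_A$ be
the set of unannotated terms that have type $A$ in some environment, and let
$\SN_A$ consist of those that are strongly normalizing for $\to^-$. The
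\emph{orthogonal} of $X\subseteq\mathcal{T}_{A^\perp}$ is the set of
$t\in\mathcal{T}_A$ such that, for every $s\in X$, if $t\cut s\in\mathcal{T}_\bot$
then $t\cut s\in\SN_\bot$. The candidate $\Red_A$ of~\cite{BBL} is $\SN_A$ for
atoms and units. For every other type it is the orthogonal of a certain subset of
$\mathcal{T}_{A^\perp}$, and it will not matter which.

\begin{restatable}[Adequacy]{corollary}{Adequacy}
\label{cor:adequacy}\proofnote{app:sn}
$\Red_A=\SN_A=\mathcal{T}_A$ for every type $A$. In particular, if
$\Delta;\Gamma\vdash t:A$ and $\sigma$ is a substitution with
$t^\sigma\in\mathcal{T}_A$, then $t^\sigma\in\Red_A$.
\end{restatable}

\subparagraph*{Changing annotations.}
For unannotated terms, one might also let a chain of equations type an
intermediate term in one way for the equation before it and in another way for
the equation after it. The next lemma covers this reading of $\equiv$. It is not
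used in any of the results above.

\begin{restatable}[Independence of annotations]{lemma}{Independence}
\label{lem:indep}\proofnote{app:annot}
Any two annotations of the same term have the same weight.
\end{restatable}

Thus $\wt$ is defined on typable unannotated terms. Each single use of an axiom
within a typed term is the erasure of an annotated use, so Thm.~\ref{thm:sn} holds
as stated for these terms as well.

\section{Related Work and Conclusions}

\subparagraph*{Measures and Dual Pairs.}
Both ingredients of our model are old. Proving termination by monotone
functionals is due to Gandy~\cite{Gandy}. De Vrijer~\cite{deVrijer} refined the
method, keeping a cost alongside each value, and van de Pol and
Schwichtenberg~\cite{PS} extended it to permutative conversions. Barenbaum and
Sottile~\cite{BS} review such measures and give syntactic ones. Interpreting
negation by exchanging two paired sets, and proofs by maps that have transposes,
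is the Chu construction~\cite{Barr}. Lafont and Streicher~\cite{LS} use such pairs
to model Linear Logic with its exponentials. Our spaces are a variant in which
constants can be added to points and the exponentials are built from monotone
functions. What we add is the choice of charges and the identification of
contra-substitution with transposition.

\subparagraph*{Normalization for Classical Systems.}
The only earlier proof for \Calc that we know of is that of~\cite{BBL}. For \MELL
proof-nets, Accattoli~\cite{Accattoli} gives a compact proof by reducibility, and
de Carvalho and Tortora de Falco~\cite{CT} combine weak normalization with a
conservation theorem obtained from relational semantics. Di Cosmo and
Guerrini~\cite{DG} treat nets modulo structural congruences. To apply any of these
results one would first have to simulate \Calc and its equivalence in nets, which
\cite{BBL} leaves as future work. David and Nour~\cite{DN} give arithmetical
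proofs for symmetric calculi for non-linear classical logic, which have no
contra-substitution.

\subparagraph*{Future Work.}
The weight is only an upper bound, since it also charges for constructors that
survive in the normal form. It would be interesting to make it exact, as de Vrijer
did for the simply typed case. Our spaces are built by induction on types, so
second-order quantifiers would need a further idea.

\appendix

\section{A Transposition-Based Model for \Calc}
\label{app:model}

\BasicProperties*

\begin{proof}[Proof of Lem.~\ref{lem:basic}]
\textbf{Separation.} A positive point is by definition its function on the dual
space. A negative point $f$ is recovered by $f(\theta)=\pr{[0,\theta]}{f}$.

\textbf{Shift.} By induction on the size of the type. Put
$n+[m,\theta]:=[n+m,\theta]$ and $(n+f)(\theta):=n+f(\theta)$. Adding a constant
preserves monotonicity. It preserves representability in a variable of the
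pattern, because $n+\pr{x}{y}=\pr{x}{n+y}$ by the induction hypothesis (IH). So
$n+f$ is regular.

\textbf{Origin.} By induction on the size of the type. The origin of $\D{P}$ is
$[0,\theta_0]$, where $\theta_0$ sends each variable of the pattern to $0$. The
origin of $\D{P^\perp}$ is $\theta\mapsto\sum_v\pr{\theta(v)}{0}$, summed over the
variables of the pattern. This function is monotone, and representable in each
variable by shift. The two origins pair to $\sum_v\pr{0}{0}=0$.
\end{proof}

\Interpretation*

\begin{proof}[Proof of Lem.~\ref{lem:interp}]
We prove the three items together, by induction on the size of $t$. Note that
${!}a.r$ is smaller than $r\ew{a}s$.
\begin{enumerate}
\item Three clauses need justification. In $\lambda p.r$ and ${!}a.r$ the body has
  type $\bot$, so its value is the number $\pr{\sem{r}}{0}$, which is a regular
  function of the valuation by IH. Thus $\sem{\lambda p.r}_\rho$ is a point, and
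  the representing point in the clause for ${!}a.r$ exists. It is unique by
  separation.

  For $t=r[p:=s]$ with $p:P$, the function
  $f_{\rho,z}:\eta\mapsto\pr{\sem{r}_{\rho,\eta}}{z}$ belongs to $\D{P^\perp}$ by
  IH. For any way of writing $\sem{s}_\rho=[n,\theta]$ we have
  \begin{equation}\label{eq:elim}
    \pr{n+\sem{r}_{\rho,\theta}}{z}
      =n+f_{\rho,z}(\theta)=\pr{\sem{s}_\rho}{f_{\rho,z}}.
  \end{equation}
  This holds for every $z$, so by separation $n+\sem{r}_{\rho,\theta}$ does not
  depend on the choice of $n$ and $\theta$.

\item Rows 1--6 are instances of~\eqref{eq:adj}. Row 7 is~\eqref{eq:elim}, with
  the names $r$ and $s$ exchanged. Row 8 is the clause for eliminators. In row 9,
  if $z=[n,\theta]$ then
  $\pr{\sem{\lambda p.r}_\rho}{z}=n+\sem{r}_{\rho,\theta}
   =n+\pr{\sem{r}_{\rho,\theta}}{0}$.
  In rows 10 and 11 we have $t:\bot$ and $\sem{t}_\rho=\pr{\sem{r}_\rho}{z'}$.
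  There $z$ is a number $n$, the valuation $\theta$ is empty, and pairing with $z$
  adds $n$.

\item Let $a$ be a free linear variable of $t$. If $t=a$, the function is
  represented by $z$. Otherwise $t=\Sc\langle r\rangle$ with $a\in\fv(r)$ and
  $a\notin\fv(\Sc)$. In item 2, the data $n,\theta,z'$ then do not depend on
  $\rho(a)$, so representability follows from IH and shift.

  It remains to see that $\sem{t}_\rho$ is monotone in each $\rho(u)$. This is
  clear for variables and $\star$. For $\pair{r}{s}$, $r\bullet s$, $r\ca s$,
  $r\cut s$ and $r\ew{a}s$ it follows from IH, since $\otimes$, $\bullet$, $\ca$
  and the pairing are monotone in both arguments. For $\lambda p.r$ it follows
  from IH, since the order is pointwise. For ${!}a.r$, the representing point is
  monotone in $\rho(u)$ by IH and the definition of $\le$, and we
  apply~\eqref{eq:box} with $d=0$. For $r[p:=s]$, both arguments of the last
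  pairing in~\eqref{eq:elim} are monotone in $\rho(u)$ by IH.\qedhere
\end{enumerate}
\end{proof}

\Transposition*

\begin{proof}[Proof of Lem.~\ref{lem:transp}]
\leavevmode
\begin{enumerate}
\item By induction on $t$. The claim is immediate for variables. Substitution
  commutes with every constructor, and the type and interpretation of a compound
  term depend only on those of its immediate subterms. The hypothesis on $v$ and
  $s$ preserves the linearity conditions.

\item By induction on $t$, for all $k$ and $\rho$. If $t=a$, the equation is the
  symmetry of the pairing. Otherwise $t=\Sc\langle r\rangle$ with $a\in\fv(r)$, and
  $t\cosub{a}{k}=r\cosub{a}{k'}\,\Ec$. In each row of Fig.~\ref{fig:table}, the type
  of $k'$ is dual to that of $r$, so $r\cosub{a}{k'}:A^\perp$ by IH. The eliminator
  $\Ec$ keeps this type and binds exactly the variables that $\Sc$ bound in $r$.
  Together $k'$ and $\Ec$ contain one copy of $k$ and one of the side term $s$, if
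  there is one. This gives linearity and the stated free variables.

  Take $n,\theta,z'$ from the row of $\Sc$, for $z=\sem{k}_\rho$. Comparing the
  columns shows that $z'=\sem{k'}_\rho$, and that the argument of $\Ec$, if
  present, denotes $[n,\theta]$. No variable of $\theta$ is free in $k'$, and
  $a\notin\fv(\Sc)$. Therefore
  \begin{align*}
    \pr{\sem{r\cosub{a}{k'}\,\Ec}_\rho}{x}
      &= n+\pr{\sem{r\cosub{a}{k'}}_{\rho,\theta}}{x}
         && \text{by definition}\\
      &= n+\pr{\sem{r}_{\rho,\theta,a\mapsto x}}{z'}
         && \text{by IH}\\
      &= \pr{\sem{\Sc\langle r\rangle}_{\rho,a\mapsto x}}{z}
         && \text{by Lem.~\ref{lem:interp}(2).}
  \end{align*}
  The last assertion is the case $k=\star$, where $z=0$.\qedhere
\end{enumerate}
\end{proof}

\section{A Decreasing Measure for \Calc}
\label{app:sn}

\Invariance*

\begin{proof}[Proof of Prop.~\ref{prop:inv}]
Having the same value under all valuations is a congruence, so it suffices to
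check the four axioms.

For (E1), write $\sem{r}_\rho=[m,\eta]$, fix $z$, and take $n,\theta,z'$ from the
row of $\Sc$. By the side conditions, extending $\rho$ by $\eta$ does not change
these data, and extending $\rho$ by $\theta$ does not change the value of $r$. By
Lem.~\ref{lem:interp}(2), both sides therefore pair with $z$ to give
$m+n+\pr{\sem{t}_{\rho,\eta,\theta}}{z'}$. They are equal by separation.

In (E2) the left side denotes $0+\sem{t}_\rho$. In (E3) both sides denote the sum
of the numbers $\sem{t}_\rho$ and $\sem{s}_\rho$. In (E4) both sides denote
$\sem{t}_{\rho,a\mapsto\sem{r}_\rho}$, by the two items of Lem.~\ref{lem:transp}.
\end{proof}

\Decrease*

\begin{proof}[Proof of Prop.~\ref{prop:dec}]
Write $t\succ s$ if $1+\sem{s}_\rho\le\sem{t}_\rho$ for all $\rho$.

\textbf{Contexts.} We show that $\succ$ is closed under contexts, one constructor
at a time. Let $t\succ s$. For a surface context,
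$\Sc\langle t\rangle\succ\Sc\langle s\rangle$ by Lem.~\ref{lem:interp}(2), since
$n,\theta,z'$ are the same for both terms. For ${!}a.\Box$, the points $y_t,y_s$
representing the two bodies satisfy $1+y_s\le y_t$, so ${!}a.t\succ{!}a.s$
by~\eqref{eq:box} with $d=1$. Pairing this inequality with $\sem{r}_\rho$ gives
$t\ew{a}r\succ s\ew{a}r$.

\textbf{Distance.} By (E1), the lists in a redex can be moved outside it, first
$\Kc$ and then $\Lc$. This does not change its value, by Prop.~\ref{prop:inv}. The
step is then an instance of the same axiom with empty lists, in the context
$\Box\Lc$ or $\Box\Lc\Kc$. So we may assume that the lists are empty.

\textbf{Axioms.} We compute the right-hand sides by Lem.~\ref{lem:transp}.
\begin{itemize}
\item (R1), (R2). Let $h=\sem{{\parr}(a,b).t}_\rho$. Paired with $z$, the left side
  of (R1) gives $1+h(\sem{r}_\rho,z)$ by~\eqref{eq:adj}, and the right side gives
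  $h(\sem{r}_\rho,z)$. For (R2) the two numbers are $1+h(z,\sem{r}_\rho)$ and
  $h(z,\sem{r}_\rho)$.
\item (R3)--(R5). Let $\theta=(a\mapsto\sem{s}_\rho,\,b\mapsto\sem{r}_\rho)$, so
  that $\sem{\pair{s}{r}}_\rho=[1,\theta]$. Each left side denotes
  $1+\sem{t}_{\rho,\theta}$, and the right side denotes $\sem{t}_{\rho,\theta}$.
\item (R6)--(R9). Let $y=\sem{s\cosub{a}{\star}}_\rho$. This point represents
  $x\mapsto\sem{s}_{\rho,a\mapsto x}$, so $\sem{{!}a.s}_\rho=[1+\pr{y}{0},y]$. Each
  left side denotes $1+\pr{y}{0}+\sem{t}_{\rho,u\mapsto y}$, and the right side
  denotes $\sem{t}_{\rho,u\mapsto y}$.\qedhere
\end{itemize}
\end{proof}

\StrongNormalization*

\begin{proof}[Proof of Thm.~\ref{thm:sn}]
Take $\rho=\rho_0$ in Props.~\ref{prop:inv} and~\ref{prop:dec}, and pair with $0$.
Equivalent terms then have equal weights, and $t\equiv t'\to^- s'\equiv s$ gives
$\wt(t)=\wt(t')\ge 1+\wt(s')=1+\wt(s)$.
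\end{proof}

\Adequacy*

\begin{proof}[Proof of Cor.~\ref{cor:adequacy}]
Fix an annotation of $t\in\mathcal{T}_A$. By Lem.~\ref{lem:transp}, contracting an
annotated redex gives an annotated term with the same type and the same free
linear variables. Hence every pre-reduction sequence from $t$ lifts to annotated
terms, and it is finite by Thm.~\ref{thm:sn}. So $\SN_A=\mathcal{T}_A$ for all $A$.
In particular $\SN_\bot=\mathcal{T}_\bot$, so the orthogonal of any subset of
$\mathcal{T}_{A^\perp}$ is all of $\mathcal{T}_A$.
\end{proof}

\section{Changing Annotations}
\label{app:annot}

\Independence*

\begin{proof}[Proof of Lem.~\ref{lem:indep}]
We use a standard logical relation. For any two types $A,A'$ we define
${\sim}\subseteq\D{A}\times\D{A'}$, together with the relation for
$A^\perp,A'^\perp$, by induction on the size of $A$. We may thus assume that $A$ is
positive. Say that $A,A'$ \emph{match} if both are tensors or both are of-course
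types. In that case let $G$ consist of the pairs $([0,\theta],[0,\theta'])$ with
$\theta\sim\theta'$ componentwise. Otherwise let $G=\{(0,0)\}$. On the dual types,
put $z\sim z'$ if $\pr{x}{z}=\pr{x'}{z'}$ for all $(x,x')\in G$. On $A,A'$, put
$x\sim x'$ if the same equation holds for all $z\sim z'$. Then $G\subseteq{\sim}$,
and the definitions give:
\begin{description}
\item[(a)] at all types, $x\sim x'$ iff $\pr{x}{z}=\pr{x'}{z'}$ whenever
  $z\sim z'$;
\item[(b)] on the duals of matching types, $f\sim f'$ iff $f(\theta)=f'(\theta')$
  whenever $\theta\sim\theta'$;
\item[(c)] on $\one,\one$ and on $\bot,\bot$, the relation is equality of numbers.
\end{description}
Moreover $0\sim 0$ at all types, by induction. Indeed $(0,0)\in G$, using IH in the
matching case. The dual origins are related by (a), (b) and IH in the matching
case, and by $\pr{0}{0}=0$ otherwise.

Let $t,t'$ be annotations of the same term. We show, by induction on its size,
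that $\rho\sim\rho'$ implies $\sem{t}_\rho\sim\sem{t'}_{\rho'}$. We use (a) and (c)
throughout.
\begin{itemize}
\item Variables and $\star$ are immediate, and $r\cut s$ and $r\ew{a}s$ follow from
  IH.
\item For $\pair{r}{s}$, $r\bullet s$ and $r\ca s$, pairing with related points
  gives $1+h(x,y)$ and $1+h'(x',y')$ by~\eqref{eq:adj}, where $h\sim h'$,
  $x\sim x'$ and $y\sim y'$. These numbers are equal by (b).
\item The case $\lambda p.r$ follows from IH and (b).
\item For $r[p:=s]$ and $z\sim z'$, the functions $f_{\rho,z}$ and $f'_{\rho',z'}$
  in~\eqref{eq:elim} are related by IH and (b), or are equal numbers if $p=\star$.
  So they pair equally with $\sem{s}_\rho\sim\sem{s'}_{\rho'}$.
\item For ${!}a.r$, the representing points satisfy $y\sim y'$ by IH. If
  $f\sim f'$, then $1+\pr{y}{0}+f(y)=1+\pr{y'}{0}+f'(y')$ by $0\sim 0$ and (b).
\end{itemize}
Finally, send all variables to the origins and pair with $0\sim 0$. This gives
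$\wt(t)=\wt(t')$.
\end{proof}

\end{document}
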